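\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\betti}{b_1}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ninj}{NInj}
\DeclareMathOperator{\supp}{supp}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\onto}{\twoheadrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Adjoining roots and Euler characteristic]{Adjoining roots to limit groups:\\ a proof by Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Louder's theorem on staircases of limit groups
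obtained by adjoining roots, the final step in his proof that limit groups
have finite Krull dimension. Every noninjective step of a staircase strictly
increases the Euler characteristic, so the number of such steps is at most
the first Betti number. The proof counts derivations with values in a
division ring of formal series.
\end{abstract}

\maketitle

\section{Introduction, Definitions, Results}

Adjoin roots to a limit group $G$ to get a limit group $H$, and map $H$ onto
a third limit group without killing any element of $G$. We want to know how
often this map can have a kernel when the process is repeated. Two
definitions make the question precise.

A \emph{limit group} is a finitely generated group in which every finite
subset is mapped injectively by some homomorphism to a free group. We write
$Z_G(g)$ for the centralizer of $g$ in $G$, $\betti(G)$ for the first Betti
number, and $\chi(G)$ for the Euler characteristic.

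\begin{definition}[Flight]
Let $G<H$. An element of $H$ is a \emph{root} over $G$ if it has a positive
power in $G$. A \emph{flight} is a triple $(G,H,G')$ of limit groups, with
$H$ generated by $G$ and roots over $G$, together with an epimorphism
$\pi\colon H\onto G'$ which is injective on $G$.
\end{definition}

\begin{definition}[Staircase]
A \emph{staircase} $(\G,\HH)$ is a finite or infinite sequence of flights
$(\G(i-1),\HH(i),\G(i))$, $i=1,2,\dotsc$. The number of $i$ for which
$\pi_i\colon\HH(i)\onto\G(i)$ is not an isomorphism is denoted
$\ninj(\G,\HH)$.
\end{definition}

In \cite[Definitions 1.1 and 1.2]{louder4}, $\HH(i)$ is generated by
$\G(i-1)$ and images of finite index overgroups of the members of a family
$\E_{i-1}$ of abelian subgroups, and consecutive families must be compatible.
Elements of such overgroups are roots, so the cyclic staircases of limit
groups considered there are staircases in our sense. Louder's main theorem
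\cite[Theorem 1.4]{louder4} bounds $\ninj$ by some function of three
quantities: $\betti(\G(1))$, the depth of the analysis lattices of the
$\HH(i)$, and the size of $\E$. It is therefore contained in the following.

\begin{theorem}\label{main}
Every staircase satisfies
\[
\ninj(\G,\HH)\leq\betti(\G(1)).
\]
If $\G(0)$ is nonabelian, then also $\ninj(\G,\HH)\leq\betti(\G(0))-2$.
\end{theorem}

The second bound is attained (Example~\ref{sharp}). Both come from a
statement about a single flight.

\begin{theorem}\label{flight}
If $(G,H,G')$ is a flight, then $\chi(G)\leq\chi(G')$. If equality holds,
then $\pi\colon H\onto G'$ is an isomorphism.
\end{theorem}

\begin{remark}
Louder wishes for a complexity with this property in
\cite[Remark 1.5]{louder4}, but doubts that one exists. His proof aligns JSJ
decompositions along the staircase, and uses Scott complexity, strict
resolutions, Ramsey's theorem and an induction on depth. Apart from
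Bass--Serre theory and elementary facts about free groups, ours uses the two
classical results quoted as Theorems~\ref{hierarchy} and~\ref{series}. We do
not reprove the reduction of the Krull dimension theorem to
Theorem~\ref{main}; see \cite{louder} for the published account of that
theorem.
\end{remark}

\subsection*{Earlier work}
For free groups, the loss of rank caused by adjoining a root goes back to
Baumslag and Steinberg \cite{bs}, and was generalized in \cite{louder3}. Our
method is closest to that of Peterson and Thom \cite{pt}, who study cocycles
with values in a ring where $1-g$ is invertible. The inequality in
Theorem~\ref{flight} already follows from \cite[Theorem 5.6]{pt} and the
computation of the $L^2$-Betti numbers of limit groups in \cite{bk}, and our
use of a shortest relation in Lemma~\ref{oneroot} is modelled on the proof of
\cite[Theorem 4.1]{pt}. Jaikin-Zapirain \cite{jzq} uses dimensions over
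division rings, together with linear independence of cosets, to prove that
maps from root extensions are injective. Lemma~\ref{separation} says, with
formal series in place of operators, that two-generator subgroups of limit
groups are $L^2$-independent in the sense of \cite{ajz}; for free groups this
is a special case of \cite{jzrigid}. We have not found the equality case of
Theorem~\ref{flight} in the literature. The results mentioned in this
paragraph are not assumed below.

\section{A complexity for limit groups}

In this section we identify $1-\chi(G)$ with the dimension of a vector
space.

Limit groups are torsion free, and their finitely generated subgroups are
limit groups. They have the following two properties, since a counterexample
would survive in a suitable free quotient.
\begin{itemize}
\item[(CT)] Commutation is transitive on nontrivial elements.
\item[(CSA)] If $c$ commutes with $aca^{-1}$, then $c$ commutes with $a$.
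\end{itemize}
A limit group also has a \emph{bi-order}, that is, a total order invariant
under left and right multiplication: free groups have one, and a limit group
embeds in a direct product of free groups, which we order lexicographically.

We need the basic structure theorem of Kharlampovich--Myasnikov \cite{km} and
Sela \cite{sela}. For this form of it see \cite{guirardel} or
\cite[Corollary 2.2]{bk}.

\begin{theorem}\label{hierarchy}
Every limit group can be built from finitely generated free abelian groups
and closed surface groups by finitely many amalgamated products and HNN
extensions over cyclic, possibly trivial, subgroups.
\end{theorem}

In particular limit groups have finite classifying spaces, so $\chi$ is
defined. By a \emph{splitting} we always mean an amalgamated product or HNN
extension over an \emph{infinite} cyclic group. A nontrivial torsion free
closed surface group is an HNN extension of a free group over $\Z$. An HNN
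extension over the trivial group is a free product with $\Z$. A free product
of nontrivial torsion free groups can be written
\[
V*W=V*_{\gen{x}}\gen{x,y}*_{\gen{y}}W,\qquad 1\neq x\in V,\quad 1\neq y\in W,
\]
with $\gen{x,y}$ free. Hence \emph{every limit group is built from finitely
generated free and free abelian groups by finitely many splittings}. To
\emph{induct on the hierarchy} is to induct on the number of splittings
needed.

\begin{theorem}[Mal'cev \cite{malcev}, Neumann \cite{neumann}]\label{series}
Let $\Gamma$ be a bi-ordered group. The formal series
$\sum_{g\in\Gamma}\lambda_g g$, $\lambda_g\in\Q$, with well-ordered support
form a division ring under the usual operations, each coefficient of a
product being a finite sum.
\end{theorem}

\emph{From now on $\Gamma$ is a limit group with a fixed bi-order, and $D$ is
this division ring.} The series supported in a subgroup $G$ form a division
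subring $D_G$. If $a\in\Gamma$ and $a>1$, then
\begin{equation}\label{geometric}
(1-a)^{-1}=1+a+a^2+\dotsb.
\end{equation}

\begin{definition}[Derivations]
Let $G<\Gamma$. A \emph{derivation} of $G$ is a map $d\colon G\to D$ with
$d(gh)=d(g)+g\,d(h)$. The derivations form a right $D$-vector space
$\Der(G)$. Those of the form $d(g)=(1-g)x$, $x\in D$, are \emph{inner}.
\end{definition}

Equivalently, $d$ is a derivation if the affine maps $x\mapsto gx+d(g)$
define an action of $G$ on $D$, and it is inner if this action has a global
fixed point. Each $g\neq1$ has exactly one fixed point, namely
\[
p_d(g)=(1-g)^{-1}d(g).
\]
We write $p(g)$ when $d$ is understood. Uniqueness of the fixed point gives,
for $g\neq 1$,
\begin{align}
p(hgh^{-1})&=h\,p(g)+d(h),\label{equivariant}\\
p(h)&=p(g)\quad\text{if $h\neq1$ commutes with $g$.}\label{commute}
\end{align}
So a derivation of an abelian group is inner, and it is zero as soon as it
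vanishes on one nontrivial element.

\begin{lemma}\label{extend}
Let $G<\Gamma$ have a splitting.
\begin{enumerate}
\item If $G=V*_{\gen{c}}W$, then $\Der(G)$ is the space of pairs in
$\Der(V)\oplus\Der(W)$ which agree at $c$. Every derivation of $V$ extends to
a derivation of $G$ which is inner on $W$.
\item If $G=\gen{V,s\mid scs^{-1}=c'}$, then every derivation of $V$ extends
uniquely to $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard derivations as affine actions. The first statement is the universal
property of the amalgam, and $d\in\Der(V)$ extends by $w\mapsto(1-w)p_d(c)$
on $W$. For (2), two affine maps with linear part $c'$ are equal exactly when
they have the same fixed point. The relation therefore reads
$s\,p_d(c)+d(s)=p_d(c')$, and this has a unique solution $d(s)$.
\end{proof}

\begin{lemma}\label{dimension}
If $G<\Gamma$ is finitely generated, then
$\dim\Der(G)=1-\chi(G)\leq\betti(G)$.
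\end{lemma}

\begin{proof}
Induct on the hierarchy. If $G$ is free, all three numbers equal its rank. If
$G=\Z^n$, $n\geq1$, they are $1$, $1$ and $n$.

If $G=V*_{\gen{c}}W$, then Lemma~\ref{extend} gives
$\dim\Der(G)=\dim\Der(V)+\dim\Der(W)-1$, while $\chi(G)=\chi(V)+\chi(W)$ and
$\betti(G)\geq\betti(V)+\betti(W)-1$. If $G$ is an HNN extension of $V$, then
$\dim\Der(G)=\dim\Der(V)$, $\chi(G)=\chi(V)$ and $\betti(G)\geq\betti(V)$.
\end{proof}

Before the proof, here is a staircase in which every kernel costs exactly one
unit of $1-\chi$.

\begin{example}\label{sharp}
For $m\geq3$ let $H$ be free on $y_1,\dotsc,y_m$, let
$G=\gen{y_1^2,\dotsc,y_m^2}$, and let $G'$ be free on $z_1,\dotsc,z_{m-1}$.
Put $\pi(y_k)=z_k$ for $k<m$ and $\pi(y_m)=z_1z_2$. The set
$\{z_1^2,\dotsc,z_{m-1}^2,(z_1z_2)^2\}$ is Nielsen reduced, so $\pi$ is
injective on $G$, though not on $H$. Concatenating these flights for
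$m=b,b-1,\dotsc,3$ gives a staircase with $\betti(\G(0))=b$ and $\ninj=b-2$.
\end{example}

\section{Proof of Theorem~\ref{main}}

We need to know that a limit group has enough derivations. The proof of the
next lemma is postponed to Section~\ref{sec:separation}, which does not
depend on this section.

\begin{lemma}\label{separation}
Let $G<\Gamma$ be finitely generated and suppose that $a,b\in G$ do not
commute. Then $G$ has a derivation $d$ with values in $D_G$ such that
$d(a)=0$ and $d(b)=1$.
\end{lemma}

\subsection{One root}

\begin{lemma}\label{oneroot}
Let the limit group $L$ be generated by a finitely generated subgroup $G$ and
an element $t$ with $1\neq t^n\in G$. Put $E=Z_G(t^n)$ and $A=\gen{E,t}$.
Then $\chi(G)\leq\chi(L)$, and if equality holds, the natural map
$G*_EA\onto L$ is an isomorphism.
\end{lemma}

\begin{proof}
Take $\Gamma=L$. By (CT) the group $A$ is abelian, and so $A\cap G=E$. A
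derivation of $L$ which vanishes at $t^n$ vanishes on $A$. Hence restriction
$\Der(L)\to\Der(G)$ is injective, and $\chi(G)\leq\chi(L)$ by
Lemma~\ref{dimension}. If equality holds, then every derivation of $G$
extends to $L$.

Suppose that equality holds but $G*_EA\onto L$ has a kernel. Writing a
nontrivial element of the kernel in normal form, we find a product
\[
w=a_1g_1a_2\dotsm g_{m-1}a_m,\qquad
m\geq1,\quad a_i\in A\setminus E,\quad g_i\in G\setminus E,
\]
whose value in $L$ belongs to $G$. Choose one with $m$ minimal. Since
$a_1\notin G$, we have $m\geq2$.

The element $g_1$ does not commute with $t^n$, so Lemma~\ref{separation}
gives a derivation $d\colon G\to D_G$ with $d(t^n)=0$ and $d(g_1)=1$. Extend
it to $L$. The extension vanishes on $A$, and therefore
\[
d(w)=a_1+\sum_{i=2}^{m-1}a_1g_1a_2\dotsm a_i\,d(g_i).
\]
The $i$th summand is supported in the coset $a_1g_1a_2\dotsm a_iG$. This
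coset is not $a_1G$, because $a_2g_2\dotsm a_i\notin G$ by minimality of $m$.
Thus $a_1$ lies in the support of $d(w)$. But $w\in G$, so $d(w)$ is
supported in $G$, a contradiction.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{flight}]
Since $H$ is finitely generated, it is generated by $G$ and finitely many
nontrivial roots $t_1,\dotsc,t_r$. Choose $n\geq1$ with all $t_j^n\in G$, and
put $H_j=\gen{G,t_1,\dotsc,t_j}$ and $L_j=\pi(H_j)$. As $H$ is torsion free
and $\pi$ is injective on $G$, we have $1\neq\pi(t_j)^n\in L_{j-1}$. By
Lemma~\ref{oneroot},
\[
\chi(G)=\chi(L_0)\leq\chi(L_1)\leq\dotsb\leq\chi(L_r)=\chi(G').
\]

Suppose that these are all equalities. We show by induction that $\pi$ is
injective on $H_j$, which is given for $j=0$. Assume it for $H_{j-1}$, and
put $E=Z_{H_{j-1}}(t_j^n)$ and $A=\gen{E,t_j}$. By (CT) the group $A$ is
abelian, so the $n$th power of each of its elements lies in $E$. Since $A$ is
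torsion free, $\pi$ is injective on $A$. Moreover
$\pi(E)=Z_{L_{j-1}}(\pi(t_j)^n)$. The composition
\[
H_{j-1}*_EA\onto H_j\overset{\pi}{\onto}L_j
\]
is thus identified with $L_{j-1}*_{\pi(E)}\pi(A)\onto L_j$, which is an
isomorphism by Lemma~\ref{oneroot}. Hence $\pi$ is injective on $H_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\beta_i=1-\chi(\G(i))$. By Theorem~\ref{flight},
$\beta_i\leq\beta_{i-1}$, and the inequality is strict whenever $\pi_i$ is
not an isomorphism. By Lemma~\ref{dimension} with $\Gamma=\G(i)$, we have
$\beta_i=\dim\Der(\G(i))\leq\betti(\G(i))$.

If $\G(0)$ is trivial, so is every group in the staircase. Otherwise each
$\G(i)$ has a nonzero inner derivation, so $\beta_i\geq1$. Then at most
$\betti(\G(1))-1$ indices $i\geq2$ count towards $\ninj$, and allowing for
$i=1$ gives the first bound.

If $\G(0)$ is nonabelian, so is each $\G(i)$. The derivation of
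Lemma~\ref{separation} is not inner, so $\beta_i\geq2$ for all $i$, and
$\ninj\leq\beta_0-2$.
\end{proof}

\section{Separating fixed points}\label{sec:separation}

It remains to prove Lemma~\ref{separation}. It is enough to find
$d\in\Der(G)$ with
\begin{equation}\label{goal}
p_d(a)\neq p_d(b).
\end{equation}
Indeed, subtracting the inner derivation with fixed point $p_d(a)$ arranges
that $d(a)=0\neq d(b)$. Multiplying on the right by $d(b)^{-1}$ makes
$d(b)=1$. Finally we delete from each $d(g)$ the terms outside $G$. This
operation is additive and commutes with left multiplication by $G$, so the
result is still a derivation.

By \eqref{commute} and (CT), we may replace $a$ or $b$ by any nontrivial
element of $G$ commuting with it, for instance by its inverse. We induct on
the hierarchy. For abelian $G$ there is nothing to prove.

\subsection{Free groups}

Let $G$ be free with basis $X$, and assume $a,b>1$. For $x\in X$ let $d_x$ be
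the Fox derivative: the derivation equal to $1$ on $x$ and to $0$ on the rest
of $X$. Then $d_x(g)$ is the sum of $\pm h$ over the edges $[h,hx]$ of the
geodesic from $1$ to $g$ in the Cayley tree, the sign recording the direction
of travel. By \eqref{geometric},
\[
p_{d_x}(a)=\sum_{k\geq0}a^kd_x(a)
\]
is the coefficientwise limit of $d_x(a^N)$ as $N\to\infty$. It is therefore
the same signed sum, taken along the ray from $1$ to the attracting end of
$a$. So the series $p_{d_x}(a)$, $x\in X$, determine this end. Stabilizers of
ends are cyclic, so $a$ and $b$ have different attracting ends, and some
$d_x$ satisfies \eqref{goal}.

\subsection{Elliptic elements}

Now let $G$ have a splitting with Bass--Serre tree $T$, and assume that
Lemma~\ref{separation} holds for the vertex stabilizers $G_v$. Edge
stabilizers are infinite cyclic.

Call $d\in\Der(G)$ \emph{based at} the vertex $v$ if $d(G_v)\subset D_{G_v}$
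and $d$ is inner on $G_u$ for every vertex $u$ outside the orbit of $v$. By
Lemma~\ref{extend}, applied to a conjugate of the splitting, every derivation
$G_v\to D_{G_v}$ extends to one based at $v$. Given $v$, associate to each
$x\in D_G$ the set of vertices
\[
\Omega(x)=\{gv: g\in\supp x\}.
\]
Then $\Omega(gx)=g\,\Omega(x)$ for $g\in G$, and
$\Omega(x+y)\subset\Omega(x)\cup\Omega(y)$. Series with disjoint sets
$\Omega$ have disjoint supports.

\begin{lemma}\label{elliptic}
Let $g,h\in G$ be nontrivial elements fixing vertices $u,u'$ respectively.
\begin{enumerate}
\item If $d$ is based at a vertex, then $p(h)-p(g)\in D_G$ and
$\Omega(p(h)-p(g))\subset[u,u']$.
\item If $g$ and $h$ do not commute, then $p(h)\neq p(g)$ for some $d$ based
at some vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d$ be based at $v$, and suppose first that $u=u'$. If $u$ is outside the
orbit of $v$, then $p(h)=p(g)$. If $u=fv$ with $f\in G$, then
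\eqref{equivariant} gives
\[
p(h)-p(g)=f\bigl(p(f^{-1}hf)-p(f^{-1}gf)\bigr)\in fD_{G_v}.
\]
So (1) holds in this case.

In general let $u_1,\dotsc,u_n$ be the vertices of $[u,u']$ in order. Put
$c_0=g$ and $c_n=h$, and for $0<i<n$ let $c_i$ generate the stabilizer of the
edge $[u_i,u_{i+1}]$. Then $c_{i-1},c_i\in G_{u_i}$, and
\[
p(h)-p(g)=\sum_{i=1}^n\bigl(p(c_i)-p(c_{i-1})\bigr).
\]
By the first case, the $i$th term lies in $D_G$ and its set $\Omega$ is
contained in $\{u_i\}$. This proves (1), and shows that the terms have
disjoint supports.

If $g$ and $h$ do not commute, then by (CT) some $c_{i-1}$ and $c_i$ do not
commute. Apply Lemma~\ref{separation} to this pair in $G_{u_i}$, and extend
the resulting derivation to one based at $u_i$. The $i$th term is then
nonzero, and so is the sum.
\end{proof}

If each of $a$ and $b$ commutes with a nontrivial elliptic element of $G$,
replace them by those elements. Lemma~\ref{elliptic}(2) then gives
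\eqref{goal}.

\subsection{Hyperbolic elements}

In the remaining case we may assume, by symmetry, that $a$ commutes with no
nontrivial elliptic element, and that $a>1$. In particular $a$ is hyperbolic.
Let $(u_i)_{i\in\Z}$ be its axis, numbered so that $au_i=u_{i+n}$ with
$n\geq1$, and let $c$ generate the stabilizer of $[u_0,u_1]$. By (CSA), $c$
and $aca^{-1}$ do not commute. They fix $u_1$ and $u_n$ respectively, so
Lemma~\ref{elliptic} gives a derivation $d$, based at some vertex, with
\[
x:=p(aca^{-1})-p(c)\neq0,\qquad \Omega(x)\subset\{u_1,\dotsc,u_n\}.
\]
We claim that this $d$ satisfies \eqref{goal}.

Put $q=p(a)-p(c)$. If $g\in G$ fixes the point $p(a)$, then
$gq=p(a)-p(gcg^{-1})$ by \eqref{equivariant}, that is,
\begin{equation}\label{shift}
(1-g)q=p(gcg^{-1})-p(c).
\end{equation}
Taking $g=a$ and using \eqref{geometric}, we get $q=\sum_{k\geq0}a^kx$. The
sets $\Omega(a^kx)\subset\{u_{kn+1},\dotsc,u_{kn+n}\}$ are nonempty and
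pairwise disjoint. Hence $q\in D_G$, and $\Omega(q)$ is an infinite subset of
the ray $\rho=(u_1,u_2,\dotsc)$.

Suppose that $p(b)=p(a)$. By \eqref{shift} with $g=b$ and
Lemma~\ref{elliptic}(1), the set $\Omega(q-bq)$ is finite. Since
\[
\Omega(q)\subset b\,\Omega(q)\cup\Omega(q-bq),
\]
the rays $\rho$ and $b\rho$ share infinitely many vertices, and so share a
subray. Thus there is $l\in\Z$ with $bu_i=u_{i+l}$ for all large $i$, and the
commutator $[a,b]$ fixes $u_i$ for all large $i$. For large $j$, then, the
nontrivial element $[a,b]$ lies in both edge stabilizers $\gen{a^jca^{-j}}$
and $\gen{a^{j+1}ca^{-j-1}}$. By (CT) their generators commute, so $c$
commutes with $aca^{-1}$. This contradiction establishes \eqref{goal} and
completes the proof of Lemma~\ref{separation}.\qed

\end{document}
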